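\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Exact adaptable chromatic numbers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $r$ is large and the edges of $K_{r^2-r+1}$ are coloured with $1,\dots,r$, then the vertices can be partitioned into sets $S_1,\dots,S_r$ such that no $S_c$ spans an edge of colour~$c$. This determines the adaptable chromatic number of $K_n$ exactly for infinitely many~$n$, in a problem going back to Cochand and Duchet and to Erd\H{o}s and Gy\'arf\'as. The proof is a stability argument: either a semi-random colouring succeeds, or almost every vertex has almost $r$ near-twins in almost every colour, and Hall's theorem can be applied.
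\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

By an \emph{$r$-colouring} of $K_n$ we mean a colouring of its edges with $[r]=\{1,\dots,r\}$. A colouring of some of the vertices is \emph{adapted} to it if no edge has the same colour as both of its ends. The $r$-colouring is \emph{split} if all vertices can be coloured from $[r]$ in an adapted way. For $r=2$ this is the usual notion of a split graph. Erd\H{o}s and Gy\'arf\'as~\cite{EG} raised the problem of finding $f_r(2)$, the least $n$ for which $K_n$ has a non-split $r$-colouring. Equivalently, one asks for the \emph{adaptable chromatic number} $\chi_a(K_n)$, the least $r$ for which every $r$-colouring of $K_n$ is split. The same parameter was introduced independently by Cochand and Duchet~\cite{CD}, by Archer~\cite{Ar} and by Hell and Zhu~\cite{HZ}.

Erd\H{o}s and Gy\'arf\'as showed that $\binom r2<f_r(2)\le(1+o(1))r^2$, the upper bound coming from finite planes. Molloy and Thron~\cite{MT} proved that graphs of maximum degree $\Delta$ have adaptable chromatic number at most $(1+o(1))\sqrt\Delta$, whence $\chi_a(K_n)=(1+o(1))\sqrt n$. Their theorem was extended to independent transversals by Kang and Kelly~\cite{KK} and by Glock and Sudakov~\cite{GS}. These results say that $(1+o(1))d$ colours suffice when each vertex meets, on average, $d$ edges of each colour. Because of the error term they give no exact value of $\chi_a(K_n)$.

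Our main result removes the error term for complete graphs.

\begin{theorem}\label{thm:main}
If $r$ is sufficiently large and $n\le r^2-r+1$, then every $r$-colouring of $K_n$ is split.
\end{theorem}

When $n=r^2-r+1$ the average above is $d=r-1$, so the theorem says that $d+1$ colours are enough. The analogous statement for list colouring, with the maximum in place of the average, was conjectured by Reed~\cite{Re99}. It holds asymptotically~\cite{RS} but is false in general~\cite{BH}.

Combined with two constructions from affine planes, Theorem~\ref{thm:main} gives the following exact values.

\begin{theorem}\label{thm:exact}
Let $q$ be a sufficiently large prime power. Then $\chi_a(K_{q^2-q+1})=q$, and
\[
\chi_a(K_n)=q+1\qquad\text{whenever}\qquad q^2+\bigl\lceil\sqrt{2q}\,\bigr\rceil\le n\le q^2+q+1.
\]
\end{theorem}

We do not determine $f_r(2)$ itself. For large prime powers $q$ our results place $f_q(2)$ between $q^2-q+2$ and $q^2+\lceil\sqrt{2q}\,\rceil$.

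The number $r^2-r+1$ has a simple meaning. The Caro--Wei argument~\cite{Ca,We} gives in every graph a random independent set containing each vertex $v$ with probability $1/(\deg(v)+1)$. For $n\le r^2-r+1$ these probabilities, summed over the $r$ colour classes, are at least~$1$. We have to round this fractional cover without any loss. The Caro--Wei bound can be improved when a graph is far from a union of cliques (see, for instance, Kelly and Postle~\cite{KP}), and we prove a version in which the improvement measures how far vertices are from having near-twins. If the total improvement is large, then it pays for a semi-random colouring in the style of~\cite{MT,RS}. If it is small, then almost every vertex of our independent sets can be exchanged for almost any of its neighbours, and we choose the exchanges by a matching argument. The distinction between sparse vertices and near-cliques goes back to Reed~\cite{Re98}. Finding the matching in randomly thinned lists is similar to the palette sparsification of Assadi, Chen and Khanna~\cite{ACK}.

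Section~\ref{se:greedy} contains the improved Caro--Wei bound. The two cases of Theorem~\ref{thm:main} are treated in Sections~\ref{se:many} and~\ref{se:few}. In Section~\ref{se:exact} we give the constructions and deduce Theorem~\ref{thm:exact}.

\section{Independent sets and near-twins}\label{se:greedy}

A restriction of a split colouring is split. So until the end of Section~\ref{se:few} we assume that $r$ is large and $n=r^2-r+1$, and we fix an $r$-colouring of the complete graph on an $n$-set~$V$. Write $G_c$ for the graph of colour~$c$, and $N_c(v)$ and $N_c[v]$ for open and closed neighbourhoods in it. Thus
\begin{equation}\label{eq:degsum}
\sum_{c\in[r]}|N_c[v]|=r^2\qquad\text{for every }v\in V.
\end{equation}
Put
\[
\eta=r^{-1/10000}\qquad\text{and}\qquad T=\log^2r.
\]
All implicit constants are absolute. An event holds \emph{with high probability} if it fails with probability smaller than every fixed power of~$1/r$. We take union bounds over polynomially many such events without comment.

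A vertex $u$ is a \emph{near-twin} of $v$ in colour $c$ if $|N_c[u]\sd N_c[v]|\le\eta r$. The pair $(v,c)$ is \emph{typical} if $\bigl||N_c[v]|-r\bigr|\le\eta r$ and all but at most $\eta r$ vertices of $N_c[v]$ are near-twins of $v$ in colour~$c$. We call $v$ \emph{irregular} if $(v,c)$ fails to be typical for more than $\eta^5r$ colours~$c$.

\subsection{A random greedy independent set}\label{se:process}

Let $G$ be a graph and let $\sqrt r\le D\le r$ be a real number, which we call the \emph{scale}. Let $Z\subset V(G)$, and let a weight $\rho(z)\in[1/2,3/2]$ be given for each $z\in Z$. Put each $z\in Z$ into a set $A$ with probability $\rho(z)/D$, and give each $v\notin Z$ an exponentially distributed time $t_v$ of mean~$D$, all independently. A vertex is \emph{active} if it lies in $A$ or has time at most~$T$; this has probability at most $T/D$. Go through the active vertices outside $Z$ in order of time, and accept a vertex if none of its neighbours lies in $A$ or has already been accepted. Let $J$ be the set of accepted vertices.

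Call a vertex $v$ \emph{small} if $v\notin Z$ and $|N[v]|\le2D$. For $v\notin Z$ let $P(v)$ be the number of induced paths $vuw$ in which $v$ and $u$ are small and $w$ is either small or in~$Z$. Write $\psi(s)=\min\{s,s^2\}$, and define
\[
y(v)=\frac{|N[v]\setminus Z|}{D},\qquad
a(v)=\frac1D\sum_{z\in N(v)\cap Z}\rho(z),\qquad
\gamma(v)=\psi\bigl(|y(v)-1|+a(v)\bigr)+\frac{P(v)}{D^2}.
\]

\begin{lemma}\label{le:greedy}
There is an absolute constant $0<\kappa\le1/4$ such that every $v\notin Z$ satisfies
\[
D\cdot\PP(v\in J)\ge2-y(v)-(1+2/D)\,a(v)+\kappa\gamma(v)-r^{-10}.
\]
\end{lemma}

\begin{proof}
Write $y=y(v)$ and $b=(1+2/D)a(v)$. Consider first the event that $v$ is active, is the earliest vertex of $N[v]\setminus Z$, and has no neighbour in~$A$. On this event $v\in J$. As $1-s\ge e^{-s-s^2}$ for $0\le s\le1/2$, and $(1-e^{-Ty})/y$ decreases in~$y$, the probability of the event multiplied by $D$ is at least
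\[
e^{-b}\,\frac{1-e^{-Ty}}{y}\ge e^{-b}\min\{1/y,9\}-r^{-10}.
\]
Let $\Phi(y,b)=e^{-b}\min\{1/y,9\}+y+b-2$. If $y\le1/9$, then $\Phi\ge9e^{-b}+b-2>1$. If $y\ge1/9$, then
\[
\Phi(y,b)=\frac{(y-e^{-b/2})^2}{y}+2\Bigl(e^{-b/2}-1+\frac b2\Bigr).
\]
So on $[0,\infty)^2$ the continuous function $\Phi$ is positive except at $(1,0)$, where its quadratic part $(y-1+b/2)^2+b^2/4$ is positive definite. Also $\Phi\ge y+b-2$. Hence $\Phi(y,b)=\Omega\bigl(\psi(|y-1|+b)\bigr)$, which gives the first term of~$\gamma(v)$.

For the second term, let $vuw$ be a path counted by $P(v)$, and let $W_u$ be the set of last vertices of all such paths through~$u$. Put $U=N(v)\cup W_u$ if $w\in Z$, and $U=N(v)\cup W_u\cup N(w)$ otherwise; then $|U|\le6D$. Consider the event that
\begin{itemize}
\item $w\in A$ or $t_w<1$, according as $w\in Z$ or not;
\item $1<t_u<2<t_v<3$;
\item no vertex of $U\setminus\{u,v,w\}$ lies in $A$ or has time at most~$3$.
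\end{itemize}
It has probability $\Omega(D^{-3})$. On this event $w\in A\cup J$, so $u$ is rejected and $v$ is accepted. Moreover, $u$ is the only neighbour of $v$ that is earlier than~$v$, and $w$ is the only vertex of $W_u$ that lies in $A$ or has time below~$1$. So these $P(v)$ events are disjoint from each other and from the first event, and the lemma follows.
\end{proof}

\subsection{Summing over the colours}\label{se:sum}

Let $Z\subset V$. For $z\in Z$ put $y_c(z)=|N_c[z]\setminus Z|/r$; the mean of these $r$ numbers is $\bar y=(n-|Z|)/r^2$. List the colours in increasing order of $y_c(z)$. Set $\rho_c(z)=3/2$ for the first $\lfloor r/2\rfloor$ colours, $\rho_c(z)=1/2$ for the last $\lfloor r/2\rfloor$, and $\rho_c(z)=1$ for the middle colour if there is one. Note that $\sum_c\rho_c(z)=r$.

Run the process of Section~\ref{se:process} in each $G_c$, with scale $r$ and weights~$\rho_c$, and mark the resulting objects by a subscript~$c$. For $z\in Z$ we also put $\gamma_c(z)=|y_c(z)-\bar y|$. The total improvement is measured by
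\[
\Gamma=\frac1r\sum_{c\in[r]}\sum_{v\in V}\gamma_c(v).
\]

\begin{lemma}\label{le:total}
We have $\sum_c\EE|J_c|\ge n-|Z|+\kappa\Gamma-2|Z|/r-r^{-8}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:degsum}, $\sum_cy_c(v)=r-|Z|/r$ for $v\notin Z$, and so
\[
\frac1r\sum_c\sum_{v\notin Z}\bigl(2-y_c(v)\bigr)=n-|Z|+|Z|\bar y.
\]
If $z\in Z$ and $\mu$ is a median of the numbers $y_c(z)$, then
\[
\sum_c\bigl(1-\rho_c(z)\bigr)y_c(z)=\frac12\sum_c|y_c(z)-\mu|\ge\frac14\sum_c\gamma_c(z).
\]
Consequently
\[
\frac1r\sum_c\sum_{v\notin Z}a_c(v)=\frac1r\sum_{z\in Z}\sum_c\rho_c(z)y_c(z)\le|Z|\bar y-\frac1{4r}\sum_{z\in Z}\sum_c\gamma_c(z),
\]
which is in particular at most~$|Z|$. Now sum Lemma~\ref{le:greedy} over all $c$ and all $v\notin Z$.
\end{proof}

Next we show that $\Gamma$ controls the number of vertices without near-twins. Call $(v,c)$ \emph{good} if it is typical and $|N_c[v]\cap Z|\le\eta r$.

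\begin{lemma}\label{le:twins}
If $|Z|\le\eta^{10}r^2$, then all but $O(\eta^{-4}r\Gamma+\eta^9r|Z|)$ pairs $(v,c)\in V\times[r]$ are good.
\end{lemma}

\begin{proof}
Let $\nu=\eta/8$. Say that $v$ is \emph{plain} in colour $c$ if $|y_c(v)-1|\le\nu$ and $|N_c[v]\cap Z|\le\nu r$. In that case $(1-\nu)r\le|N_c[v]|\le(1+2\nu)r$.

Let $B_c$ be the set of vertices outside $Z$ that are not plain in colour~$c$. For $v\in B_c$, the number $s=|y_c(v)-1|+a_c(v)$ is at least $\nu/2$, while $|N_c[v]|\le(1+2s)r$. Thus $1+|N_c[v]|/r=O(\nu^{-2}\gamma_c(v))$, and
\begin{equation}\label{eq:B}
\sum_c\sum_{v\in B_c}\bigl(1+|N_c[v]|/r\bigr)=O(\nu^{-2}r\Gamma).
\end{equation}
A vertex $z\in Z$ has $|N_c[z]\cap Z|>\nu r$ for $O(\eta^9r)$ colours, and $|y_c(z)-1|>\nu$ implies $\gamma_c(z)\ge\nu/2$. Hence the number of pairs that are not plain is within the required bound.

Call a plain pair $(v,c)$ \emph{flawed} if, in $G_c$,
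\begin{itemize}
\item[(i)] $v$ has more than $\nu r$ neighbours in $B_c$, or
\item[(ii)] there are more than $\nu^2r^2$ induced paths $vuw$ with $u,w\notin Z$ and $u$ plain.
\end{itemize}
By~\eqref{eq:B}, there are $O(\nu^{-3}r\Gamma)$ pairs satisfying~(i). Now count the paths in~(ii) over all plain pairs. By~\eqref{eq:B}, there are $O(\nu^{-2}r^3\Gamma)$ of them with $w\in B_c$. If $w$ is plain, then $wuv$ is counted by $P_c(w)$, so there are at most $r^3\Gamma$ other paths. Hence $O(\nu^{-4}r\Gamma)$ pairs satisfy~(ii).

Finally, let $(v,c)$ be plain and not flawed. All but at most $3\nu r$ vertices $u\in N_c(v)$ are plain and have at most $\nu r$ neighbours outside $N_c[v]\cup Z$. Such a vertex satisfies $|N_c[u]\setminus N_c[v]|\le2\nu r$, and therefore $|N_c[v]\setminus N_c[u]|\le5\nu r$. So it is a near-twin of~$v$, and $(v,c)$ is good.
\end{proof}

We shall use two choices of~$Z$.

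\begin{corollary}\label{cor:cases}
\textup{(a)} Suppose that more than $\eta^{10}r^2$ vertices are irregular, and let $Z=\emptyset$. Then $\sum_c\EE|J_c|\ge(1+\eta^{20})n$.

\textup{(b)} Suppose that at most $\eta^{10}r^2$ vertices are irregular, and let $Z$ be the set of these vertices. Then $|Z|=O(\eta^{-9}\Gamma)$, and all but $O(\eta^{-4}r\Gamma)$ pairs are good.
\end{corollary}

\begin{proof}
In (a), more than $\eta^{15}r^3$ pairs are not typical. So $\Gamma=\Omega(\eta^{19}r^2)$ by Lemma~\ref{le:twins}, and Lemma~\ref{le:total} applies. In (b), Lemma~\ref{le:twins} gives $\eta^5r|Z|=O(\eta^{-4}r\Gamma+\eta^9r|Z|)$. This yields the bound on $|Z|$, and substituting it into Lemma~\ref{le:twins} yields the other bound.
\end{proof}

\section{Colourings with many irregular vertices}\label{se:many}

In this section we prove Theorem~\ref{thm:main} in case~(a) of Corollary~\ref{cor:cases}. We shall finish with the following theorem of Haxell~\cite{Ha}.

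\begin{theorem}\label{thm:Haxell}
If the vertex set of a graph of maximum degree at most $\Delta$ is partitioned into non-empty classes of size at least $2\Delta$, then some independent set meets every class.
\end{theorem}

Let $R\subset V$ be the set of uncoloured vertices and $C$ the set of unused colours. Suppose that $k=|C|\ge r^{0.9}$, and let $k/100\le D\le k$. A \emph{round} with scale $D$ and probability $p$ is the following operation. Independently for each $c\in C$, generate $J_c$ in $G_c[R]$ with scale $D$ and $Z=\emptyset$, and \emph{select} $c$ with probability~$p$. Every vertex that lies in $J_c$ for some selected $c$ receives one such colour. Let $R'$ be the set of vertices left uncoloured and $C'$ the set of colours not selected. Selected colours are never used again, so our partial colouring is always adapted. For $u\in R$ write $w(u)=\sum_{c\in C}\PP(u\in J_c)$.

\begin{lemma}\label{le:round}
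Let $U_c$, $c\in C$, be disjoint subsets of $R$, each of size at most~$4k$. Then with high probability
\[
\sum_{c\in C'}|U_c\cap R'|\le(1-p)\sum_{c\in C}\sum_{u\in U_c}e^{-pw(u)}+k^{1.6}.
\]
\end{lemma}

\begin{proof}
For $u\in U_c$, the probability that $c\in C'$ and $u\in R'$ is
\[
(1-p)\prod_{c'\ne c}\bigl(1-p\,\PP(u\in J_{c'})\bigr)\le(1-p)e^{-pw(u)+T/D}.
\]
So the mean of the left-hand side exceeds the main term by at most $O(Tk)$. With high probability each $J_c$ has at most $800Tk$ vertices in $\bigcup_{c'}U_{c'}$, since it consists of active vertices. Replace $J_c$ by the empty set whenever this fails; the mean changes by $o(1)$. The left-hand side is now a function of $k$ independent trials, one for each colour, and each trial affects it by $O(Tk)$. The bounded differences inequality~\cite{Mc} completes the proof.
\end{proof}

Repeated rounds turn a small amount of slack into a complete colouring.

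\begin{lemma}\label{le:nibble}
Let $\varepsilon=\eta^{42}$, let $R\subset V$, let $C$ be a set of $k\ge r/2$ colours, and let $0<D\le k/(1+\varepsilon)$. Suppose that
\begin{equation}\label{eq:light}
\sum_{c\in C}\min\bigl\{|N_c[v]\cap R|,\,2D\bigr\}\le(1+\sigma)kD\qquad\text{for all }v\in R
\end{equation}
holds with $\sigma=0$. Then $R$ has an adapted colouring with colours from~$C$.
\end{lemma}

\begin{proof}
Put $p=\varepsilon/4$ and $\theta=k/D-1$. While $\theta<99$ we perform rounds with scale $D$ and probability~$p$, updating $R$, $C$, $k$, $D$ and $\sigma$ so that \eqref{eq:light} remains true. Assume for now that $k\ge r^{0.9}$, $\sigma\le r^{-0.3}$ and $\theta\ge\varepsilon$ at the start of a round.

By Lemma~\ref{le:greedy} and~\eqref{eq:light}, every $u\in R$ has
\[
w(u)\ge\frac1D\sum_{c\in C}\Bigl(2-\min\Bigl\{\frac{|N_c[u]\cap R|}{D},2\Bigr\}\Bigr)-r^{-9}\ge(1-\sigma)(1+\theta)-r^{-9}\ge1+\frac{3\theta}4.
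\]
Let $D'=De^{-p(1+3\theta/4)}$ and $k'=|C'|$. With high probability $k'\ge(1-p)k-k^{0.6}$.

Fix $v\in R$, and suppose that $h$ colours have $|N_c[v]\cap R|>2D$. With high probability at most $(1-p)h+k^{0.6}$ of them lie in~$C'$. Apply Lemma~\ref{le:round} with $U_c=\emptyset$ for these colours and $U_c=N_c(v)\cap R$ for the others. With high probability we obtain
\[
\sum_{c\in C'}\min\bigl\{|N_c[v]\cap R'|,\,2D'\bigr\}\le(1-p)(1+\sigma)kD'+O(k^{1.6})\le(1+\sigma+r^{-1/3})k'D'.
\]
Fix an outcome in which all this holds for every~$v$. Then \eqref{eq:light} is preserved with $\sigma$ increased by $r^{-1/3}$, and
\[
\frac{k'}{D'}\ge(1+\theta)\exp\bigl(3p\theta/4-p^2-r^{-1/3}\bigr)\ge(1+\theta)(1+p\theta/4).
\]
So $\theta$ grows by a factor of at least $1+p/4$ in each round, and there are at most $t=5p^{-1}\log(100/\varepsilon)\le r^{0.01}$ rounds. Throughout, $\sigma\le tr^{-1/3}\le r^{-0.3}$ and $k\ge(r/2)e^{-2pt}\ge r^{0.9}$, which justifies our assumptions.

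At the end $D\le k/100$. By~\eqref{eq:light}, each $v\in R$ has at least $k/3$ colours $c\in C$ with $|N_c[v]\cap R|\le k/50$. Form a graph on these pairs $(v,c)$ by joining $(v,c)$ to $(u,c)$ when $uv$ has colour~$c$. Theorem~\ref{thm:Haxell}, with one class for each~$v$, gives the required colouring.
\end{proof}

It remains to create the slack. The host graph is complete, so colouring additional vertices anywhere lowers the total degree of every remaining vertex.

\begin{proposition}\label{prop:many}
If more than $\eta^{10}r^2$ vertices are irregular, then the colouring is split.
\end{proposition}

\begin{proof}
Let $g=\eta^{20}$ and $p=\eta^{21}$. Perform one round with $R=V$, $C=[r]$, scale $r$ and probability~$p$. We have $w(u)\le T$ for all~$u$, and $\sum_uw(u)\ge(1+g)n$ by Corollary~\ref{cor:cases}(a). Put $D'=(1-p-pg/2)r$ and $k'=|C'|$. With high probability $k'\ge(1-p)r-r^{0.6}$, and then $k'/D'\ge1+\eta^{42}$.

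Fix $v\in V$. Let $U_c=N_c(v)$ if this set has at most $4r$ vertices, and let $U_c=\emptyset$ otherwise. Let $H$ be the total size of the omitted neighbourhoods, so there are at most $H/(4r)$ of them. Using $e^{-s}\le1-s+s^2$, we get
\begin{align*}
\sum_c\sum_{u\in U_c}e^{-pw(u)}&\le n-H-p\bigl((1+g)n-T(H+1)\bigr)+p^2T^2n\\
&\le(1-p-3pg/4)r^2-0.9H.
\end{align*}
The omitted colours contribute at most $H/2$ to the sum below. So, by Lemma~\ref{le:round}, with high probability
\[
\sum_{c\in C'}\min\bigl\{|N_c[v]\cap R'|,\,2D'\bigr\}\le(1-p)(1-p-3pg/4)r^2+2r^{1.6}\le k'D'.
\]
Lemma~\ref{le:nibble} now colours $R'$ from~$C'$.
\end{proof}

\section{Colourings with few irregular vertices}\label{se:few}

In case~(b) of Corollary~\ref{cor:cases} the improvement $\Gamma$ may be too small for the method of Section~\ref{se:many}. We need a way of colouring that wastes nothing.

\subsection{A matching lemma}

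A \emph{slot} is a set of vertices labelled with a colour. We shall give that colour to at most one vertex of the slot.

\begin{lemma}\label{le:Hall}
Let $\xi=2\eta$, let $W\subset V$, and let $\cS$ be a family of at least $|W|$ slots contained in~$W$, in which slots of the same colour are disjoint. Suppose that
\begin{itemize}
\item[(i)] every vertex of $W$ lies in at least $0.9r$ slots, and every slot has between $0.9r$ and $2r$ vertices;
\item[(ii)] if $v$ lies in a slot $S$ of colour~$c$, then $|S\setminus N_c[v]|\le\xi r$, and at most $\xi r$ vertices of $N_c(v)$ lie in other slots of colour~$c$.
\end{itemize}
Then $W$ has an adapted colouring in which every vertex has the colour of a slot containing it.
\end{lemma}

\begin{proof}
Consider the incidence graph between $W$ and~$\cS$. Let $1\le k\le r^2/2+1$, and let $X\subset W$ and $Q\subset\cS$ have at most $k$ elements each. Every edge has only one colour, so (ii) gives $\sum_{S\ni v}|S\cap X|\le r+k+\xi r^2$ for each $v\in X$. By the Cauchy--Schwarz inequality, the number of incidences between $X$ and $Q$ is at most
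\[
\Bigl(k\sum_{S\in\cS}|S\cap X|^2\Bigr)^{1/2}\le k\,(r+k+\xi r^2)^{1/2}\le0.8rk.
\]
Thus if $|X|=k$, then there are at least $0.1rk$ incidences between $X$ and $\cS\setminus Q$. Likewise, if $|Q|=k$, then there are at least $0.1rk$ between $Q$ and $W\setminus X$.

Let $\Lambda=\xi^{-1/2}$, and keep each incidence independently with probability $\Lambda/r$. For given $k$ there are $r^{O(k)}$ pairs $(X,Q)$, and $\Lambda$ is a positive power of~$r$ up to a constant. By Chernoff's inequality, with high probability at least $0.05\Lambda k$ incidences are kept in each of the sets just described.

Two incidences $(v,S)$ and $(v',S')$ \emph{clash} if $S\ne S'$ and the slots $S$, $S'$ and the edge $vv'$ all have the same colour. By~(ii), an incidence clashes with at most $\xi r$ others. Delete every kept incidence that clashes with a kept incidence. We claim that with high probability at most $T$ incidences are deleted at each vertex and at each slot.

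At a vertex, deletions in different colours are independent, and each has probability at most $(\Lambda/r)^2\xi r=1/r$. This gives the claim for vertices. For a slot $S$ of colour~$c$, first reveal the incidences at the other slots. The number of $v\in S$ for which $(v,S)$ clashes with a kept incidence is at most $\sum|N_c(v')\cap S|$, summed over the kept incidences $(v',S')$ of colour $c$ with $S'\ne S$. This is a sum of independent terms in $[0,\xi r]$ with mean at most $2\Lambda\xi r$, so with high probability it is at most $4\Lambda\xi r=4r/\Lambda$. On average at most $4$ of these incidences $(v,S)$ are kept, and the claim follows.

Fix an outcome with all these properties, and suppose that the remaining graph has no matching covering~$W$. By Hall's theorem, some $X\subset W$ has a neighbourhood $Q$ with $|Q|<|X|$. If $|X|\le r^2/2$, then at least $(0.05\Lambda-T)|X|>0$ incidences remain between $X$ and $\cS\setminus Q$, a contradiction. Otherwise let $X'=W\setminus X$ and $k=|X'|+1\le r^2/2+1$. As $|\cS|\ge|W|$, there is a set $Q'\subset\cS\setminus Q$ of size~$k$. At least $(0.05\Lambda-T)k>0$ incidences remain between $Q'$ and $W\setminus X'=X$, again a contradiction.

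So there is a matching covering $W$ with no clashes. Give each vertex the colour of its slot.
\end{proof}

\subsection{Constructing the slots}

We now replace most vertices of the sets $J_c$ by slots. Every loss along the way will be $o(\Gamma)$, and so will be covered by Lemma~\ref{le:total} however small $\Gamma$ is.

\begin{proposition}\label{prop:few}
If at most $\eta^{10}r^2$ vertices are irregular, then the colouring is split.
\end{proposition}

\begin{proof}
Let $Z$ be the set of irregular vertices. We use the notation of Section~\ref{se:sum} and the bounds of Corollary~\ref{cor:cases}(b). For each $v\notin Z$, all but at most $\eta^5r+|Z|/(\eta r)\le2\eta^5r$ of the pairs $(v,c)$ are good.

\smallskip
\textbf{Step 1: colouring $Z$.} Let $m=20000$. Each $z\in Z$ makes $m$ \emph{tries}, each of which equals $c$ with probability $\rho_c(z)/r\le2/r$. All tries are independent. A try of $z$ with value $c$ is \emph{spoilt} if some vertex of $N_c(z)\cap Z$ has a try equal to~$c$. We give $z$ the value of its first unspoilt try. This colouring is adapted.

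By Chernoff's inequality, with high probability
\begin{equation}\label{eq:tries}
\text{for each $v\in V$, at most $\eta^9r$ colours $c$ are tried by a vertex of $N_c(v)\cap Z$.}
\end{equation}
For $v=z\in Z$ this condition does not involve the tries of~$z$. Given that it holds, all tries of $z$ are spoilt with probability at most $(2\eta^9)^m$. So all of $Z$ is coloured with probability at least $1-r^{-10}$.

Let $A_c$ be the set of vertices whose first try is~$c$. For $v\notin Z$, say that $v$ is \emph{blocked} in colour $c$ if some $z\in N_c(v)\cap Z$ has a spoilt first try and a later try equal to~$c$. A first try is spoilt with probability $O(|Z|/r^2)=O(\eta^{10})$, independently of the later tries of the same vertex. Hence the number $B$ of blocked pairs $(v,c)$ satisfies
\begin{equation}\label{eq:blocked}
\EE B=O(\eta^{10}r|Z|)=O(\eta r\Gamma).
\end{equation}

\smallskip
\textbf{Step 2: fixed vertices and slots.} Generate each $J_c$ from $A_c$ as in Section~\ref{se:process}, with scale $r$ and with independent times for different colours. Each $J_c$ has the distribution required in Lemma~\ref{le:total}. For $u\in J_c$ let
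\[
S_c(u)=\bigl\{v\in N_c[u]\setminus Z:\ |N_c[u]\sd N_c[v]|\le2\eta r\ \text{ and }\ N_c[v]\cap(J_c\cup A_c)=\{u\}\bigr\}.
\]
Call $u$ \emph{free} in colour $c$ if $|N_c[u]|\le3r/2$ and $|S_c(u)|\ge0.99r$, and \emph{fixed} in colour $c$ otherwise. We \emph{discard} the pair $(u,c)$ if $u$ is fixed and blocked in colour~$c$, or if $u$ is free and more than $0.01r$ vertices of $S_c(u)$ are blocked in colour~$c$.

The members of $S_c(u)$ for a free $u$ have closed neighbourhoods of size at most~$2r$. So once the tries are known, at most $201B$ pairs can possibly be discarded. Each of them has $u\in J_c$ with probability at most $T/r$. By~\eqref{eq:blocked}, the expected number of discarded pairs is $O(T\eta\Gamma)$.

Let $F$ be the set of vertices that are fixed and not discarded in at least one colour, and give each of them such a colour. The colouring of $Z\cup F$ is adapted. Put $W=V\setminus(Z\cup F)$. For each free pair $(u,c)$ that was not discarded, form a slot of colour $c$ from the vertices of $S_c(u)\cap W$ that are not blocked in colour~$c$. Let $\cS$ be the family of these slots.

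Slots of the same colour are disjoint. Condition~(ii) of Lemma~\ref{le:Hall} holds, because $S_c(u)\subset N_c[u]$ while the other slots of colour $c$ avoid $N_c[u]$. Furthermore, no vertex in a slot of colour $c$ is adjacent in $G_c$ to a vertex of $Z\cup F$ of colour~$c$. So it suffices to find an outcome in which all of $Z$ is coloured, $|\cS|\ge|W|$, and condition~(i) of Lemma~\ref{le:Hall} holds.

\smallskip
\textbf{Step 3: vertices that are fixed twice.} Let $v\notin Z$ and let $(v,c)$ be good. Let $M_c(v)$ be the set of near-twins of $v$ in $N_c[v]\setminus Z$, so that $|M_c(v)|\ge(1-3\eta)r$. Let $E_c(v)$ be the number of edges of $G_c$ between $M_c(v)$ and $V\setminus N_c[v]$, and let $L_c(v)$ be the number of these whose end outside $N_c[v]$ is active in colour~$c$. Then $E_c(v)\le2\eta r^2$. If $v\in J_c$, then $N_c(v)$ avoids $J_c\cup A_c$, and so $|S_c(v)|\ge|M_c(v)|-L_c(v)$. Therefore
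\begin{equation}\label{eq:fixed}
\text{if $v$ is fixed in colour $c$, then $v$ is active in colour $c$ and $L_c(v)\ge r/200$.}
\end{equation}

Each edge counted by $E_c(v)$ gives an induced path $vuw$ with $v$ and $u$ small. This path is counted by $P_c(v)$ unless $w\notin Z$ and $|N_c[w]|>2r$. Such a vertex $w$ ends at most $2r|N_c[w]|=O(r^2\gamma_c(w))$ of these paths. Hence the sum of all the $E_c(v)$ is $O(r^3\Gamma)$.

For $v\notin Z$, let $\alpha(v)$ be $T/r$ times the number of colours $c$ for which $(v,c)$ is not good, and let $\beta(v)=200T^2r^{-3}\sum_cE_c(v)$, summed over the other colours. We have
\[
\alpha(v)=O(T\eta^5),\quad\sum_v\alpha(v)=O(T\eta^{-4}\Gamma),\qquad
\beta(v)=O(T^2\eta),\quad\sum_v\beta(v)=O(T^2\Gamma).
\]
The indicator that $v$ is fixed in colour $c$ is at most the indicator that $v$ is active in colour~$c$. By~\eqref{eq:fixed}, for a good pair we may multiply this bound by $200L_c(v)/r$. Any $j$ distinct vertex--colour pairs are all active with probability at most $(T/r)^j$, since the events are independent unless two of them concern the same vertex of~$Z$, and then they are incompatible. It follows that the expected number of triples $(v,c,c')$ with $c\ne c'$ and $v$ fixed in both colours is at most
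\[
\sum_v\bigl(\alpha(v)+\beta(v)\bigr)^2\le2\sum_v\alpha(v)^2+2\sum_v\beta(v)^2=O(T^4\eta\Gamma).
\]

\smallskip
\textbf{Step 4: counting the slots.} Let $Y=|F|+|\cS|$. By Lemma~\ref{le:total} and Steps 2 and~3,
\[
\EE Y\ge n-|Z|+\kappa\Gamma-2|Z|/r-O(T^4\eta\Gamma)-r^{-8}\ge n-|Z|-r^{-8},
\]
where we used $|Z|=O(\eta^{-9}\Gamma)$. Since $Y$ is an integer and $Y\le r^3$, we have $Y\ge n-|Z|$ with probability at least $r^{-4}$. This inequality says exactly that $|\cS|\ge|W|$.

\smallskip
\textbf{Step 5: the degree conditions.} We show that condition~(i) of Lemma~\ref{le:Hall} holds with high probability. Together with Steps 1 and~4, this will finish the proof.

For a good pair $(v,c)$ with $v\notin Z$, let $\lambda_c(v)$ be the sum of $|N_c(z)\cap M_c(v)|$ over all tries equal to~$c$, where $z$ is the vertex making the try. Each vertex of $M_c(v)$ has at most $2\eta r$ neighbours in $Z$ in~$G_c$. So $\sum_c\lambda_c(v)$ is a sum of independent terms in $[0,2r]$, one for each try, with mean $O(\eta r^2)$. With high probability it is $O(\eta r^2)$. Call $c$ \emph{quiet} for $v$ if $(v,c)$ is good, $\lambda_c(v)\le\sqrt\eta\,r$, and no vertex of $N_c(v)\cap Z$ tries~$c$. Using~\eqref{eq:tries}, we see that with high probability all but $O(\sqrt\eta\,r)$ colours are quiet for each $v\notin Z$. Condition on tries with this property. The processes in different colours are now independent.

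Let $c$ be quiet for~$v$. The vertices of $Z$ contribute at most $\sqrt\eta\,r$ to $L_c(v)$, so Markov's inequality gives
\begin{equation}\label{eq:Markov}
\PP\bigl(L_c(v)\ge r/200\bigr)=O(T\eta).
\end{equation}
Let $u$ be the earliest vertex of $N_c[v]\setminus Z$ in colour~$c$; it is uniformly distributed on this set. With probability $1-o(1)$ all of the following hold:
\begin{itemize}
\item $u$ is active, $u\in M_c(v)$, and no vertex of $N_c(u)\cap Z$ tries~$c$;
\item no vertex of $(N_c[u]\sd N_c[v])\setminus Z$ is active;
\item $L_c(v)<r/200$.
\end{itemize}
Indeed, the first fails with probability $O(\sqrt\eta)$. The second then concerns at most $\eta r$ vertices, each active with conditional probability at most $T/r$, and the third is~\eqref{eq:Markov}.

When they hold, $u\in J_c$ and $N_c[v]\cap(J_c\cup A_c)=\{u\}$. Thus $S_c(u)$ contains every vertex of $M_c(v)\cap N_c[u]$ that has no active neighbour outside $N_c[v]$. These vertices include~$v$, and there are at least $(1-4\eta)r-r/200\ge0.99r$ of them. So $u$ is free. At most $\lambda_c(v)+|N_c[u]\setminus M_c(v)|=o(r)$ vertices of $S_c(u)$ are blocked, and $v$ is not one of them. Hence $(u,c)$ is not discarded, and its slot contains $v$ provided that $v\in W$. By Chernoff's inequality, with high probability every vertex of $W$ lies in at least $0.9r$ slots.

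Finally, by \eqref{eq:fixed} and~\eqref{eq:Markov}, the expected number of colours in which a given $v\notin Z$ is fixed is $O(T\sqrt\eta+T^2\eta)=o(1)$. Let $U$ be one of the sets $N_c[u]$ of size at most $3r/2$. For each colour, count the vertices of $U$ that are fixed in it. These $r$ counts are independent, and their sum has mean $o(r)$. With high probability each is at most $10T$, since fixed vertices are active. Applying Hoeffding's inequality to the counts truncated at $10T$, we find that $|F\cap U|\le0.01r$ with high probability. So every slot has between $0.97r$ and $3r/2$ vertices, as required.
\end{proof}

Propositions \ref{prop:many} and~\ref{prop:few} together prove Theorem~\ref{thm:main}.

\section{Exact values}\label{se:exact}

Let $q$ be a prime power. An affine plane of order $q$ has $q^2$ points and $q+1$ directions, each consisting of $q$ parallel lines. Number the directions $1,\dots,q+1$. Our first example is the usual finite plane construction; compare~\cite{EG}.

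\begin{example}\label{ex:plane}
Take any $q^2-q+1$ points. Give a pair of points colour $c$ if the line through them has direction $c\le q-1$, and colour $1$ otherwise. In an adapted vertex colouring, colour $c$ appears at most once on each line of direction~$c$. So at most $q(q-1)$ points can be coloured from $[q-1]$, and this $(q-1)$-colouring is not split.
\end{example}

To exclude one more colour, we blow up a single point.

\begin{example}\label{ex:blowup}
Colour the pairs of all $q^2$ points by direction, using colour $1$ for direction $q+1$ as well. Let $j=\lceil\sqrt{2q}\,\rceil+1$, and replace one point $o$ by a set $O$ of $j$ copies, each joined to the other points as $o$ was. Since $\binom j2\ge q$, we can colour the edges inside $O$ so that all $q$ colours appear.

Suppose that this $q$-colouring on $q^2+j-1$ vertices is split, with classes $S_1,\dots,S_q$. The class $S_c$ has at most one vertex on each of the $q-1$ lines of direction $c$ that miss~$o$. On the remaining line it has either at most one vertex or only vertices of~$O$. Hence
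\[
|S_c|\le q+\max\bigl\{|S_c\cap O|-1,\,0\bigr\}.
\]
No class contains all of~$O$, so summing over $c$ gives at most $q^2+j-2$ vertices, a contradiction.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bounds are Theorem~\ref{thm:main} with $r=q$ and $r=q+1$. For the lower bounds, note that a non-split $r$-colouring remains non-split when vertices are added. For $r\ge2$ it also gives a non-split $(r-1)$-colouring, by recolouring the edges of colour $r$ with colour~$1$. So Example~\ref{ex:plane} shows that $\chi_a(K_{q^2-q+1})\ge q$, and Example~\ref{ex:blowup} shows that $\chi_a(K_n)\ge q+1$ for all $n\ge q^2+\lceil\sqrt{2q}\,\rceil$.
\end{proof}

Beyond $r^2-r+1$ vertices the Caro--Wei probabilities need no longer sum to~$1$, and our argument does not decide the following question.

\begin{problem}
Is every $r$-colouring of $K_{r^2}$ split when $r$ is large? Equivalently, is $\chi_a(K_n)\le\lceil\sqrt n\,\rceil$ for all large~$n$?
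\end{problem}

\end{document}
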